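# A short proof of the theorem on the centre of the modular affine vertex algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa, Topley and Villarreal described the centre of the critical level affine vertex algebra in characteristic $p$, for $p$ above the Coxeter number in classical types and for $p\gg0$ in exceptional types. We give a short proof that treats all types at once and holds for every very good prime. It needs no formulas for Segal–Sugawara vectors and assumes no modular invariant theory. We also give an elementary proof of the part of the complex Feigin–Frenkel theorem that is used.

## 1. Introduction

Let $G$ be a simple, simply connected algebraic group of rank $r$ over an algebraically closed field $\Bbbk$ of characteristic $p>0$. Put $\mathfrak g=\operatorname{Lie}G$ and $J=G[[t]]$. Let $V=V^{-h^\vee}(\mathfrak g)$ be the affine vertex algebra at the critical level. Write $T^{(j)}$ for its divided translation operators, $\mathfrak z$ for its centre and $\mathfrak z_p$ for its $p$-centre.

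The prime $p$ is *very good* if $p\nmid r+1$ in type $A_r$; $p>2$ in types $B,C,D$; $p>3$ in types $G_2,F_4,E_6,E_7$; and $p>5$ in type $E_8$. Every prime larger than the Coxeter number $h$ is very good. A monomial is *restricted* if all its exponents are less than $p$.

**Theorem A.** *Let $p$ be very good. There are $Z_1,\dots,Z_r\in V^J$ such that, with $Z_{ij}=T^{(j)}Z_i$ for $j\ge0$:*

1. *$V^J$ is the polynomial algebra on the $Z_{ij}$, that is, the free commutative differential algebra on $Z_1,\dots,Z_r$.*
2. *$\mathfrak z$ is generated by $V^J$ and $\mathfrak z_p$.*
3. *$\mathfrak z$ is a free $\mathfrak z_p$-module, with basis the restricted monomials in the $Z_{ij}$.*
4. *Multiplication $\mathfrak z_p\otimes_{\mathfrak z_p\cap V^J}V^J\to\mathfrak z$ is an isomorphism.*

### Previous results

Part (2) was conjectured by Arakawa and Wang [AW]. Arakawa, Topley and Villarreal [ATV, Theorem 1.3] proved Theorem A for classical $\mathfrak g$ with $p>h$ and for exceptional $\mathfrak g$ with $p\gg0$. They expected it to hold for all very good $p$. Their statement of (3) says "of finite rank". This is a slip: the basis in their Proposition 5.1 is the infinite one above.

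Their proof computes the invariants of $\operatorname{gr}V$ using Skryabin's theorem [Sk, Theorem 5.4], the modular Chevalley theorem and the geometry of regular elements in characteristic $p$. It then lifts generators type by type. In classical types it uses the explicit Segal–Sugawara vectors of Chervov–Molev and Molev (see [Mo]). In exceptional types it uses the following part of the Feigin–Frenkel theorem [FF, Fr].

**Theorem B (Feigin–Frenkel).** *Over $\mathbb C$, one has $\operatorname{gr}(V^J)=(\operatorname{gr}V)^J$ for the PBW filtration.*

The standard proof of Theorem B uses Wakimoto modules; see the outline in [Ra, §2]. Recently Dhillon and Losev [DL, §§1.1, 1.3] explained that their methods give part (1) in all types for $p>h$. Their route uses free field realizations, reduction to rank one, the Miura map, and a comparison of Verma and Wakimoto modules.

### What is new

Theorem A follows from Theorem B in two short steps.

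* **A dimension count (§3).** We reduce the whole lattice of integral invariants modulo $p$, instead of reducing chosen generators. One chain of inequalities then finds the invariants of $\operatorname{gr}V$ and lifts them. No denominators arise, so the explicit formulas, the case distinction and the condition $p\gg0$ all disappear.
* **A calculation at one point (§4).** We find the Lie algebra invariants by differentiating in local coordinates at a regular nilpotent element. This replaces Skryabin's theorem and the index and codimension computations needed to apply it.

A reader who accepts Theorem B, as [ATV] does, can stop after §4. In §5 we prove Theorem B directly, from one commutator identity and the same local method. The identification of the centre with functions on opers is neither needed nor proved.

Apart from textbook algebra, the whole argument uses only the two classical facts (K) and (S) stated in §2.2. To my knowledge, the range of primes in Theorem A and the proof in §5 are new.

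## 2. Preliminaries

In this section the ground field $F$ is $\mathbb C$ or $\Bbbk$, with $p$ very good.

### 2.1. The vacuum module

We recall the standard definitions [Fr, AW]. Let $\kappa$ be $1/(2h^\vee)$ times the Killing form of the Chevalley lattice $\mathfrak g_{\mathbb Z}$. It is integral, and nondegenerate over $F$. Write $x_i=xt^i$. The affine algebra $\hat{\mathfrak g}=\mathfrak g((t))\oplus FC$ has centre $FC$ and bracket
$$[x_i,y_j]=[x,y]_{i+j}+i\,\delta_{i+j,0}\,\kappa(x,y)\,C .$$
The module $V$ is induced from a vector $\mathbf 1$ with $\mathfrak g[[t]]\mathbf 1=0$ and $C\mathbf 1=-h^\vee\mathbf 1$.

**Weight and degree.** Giving $x_{-i}$ *weight* $i$ grades $V$ by finite-dimensional spaces $V_n$. Let $V^{\le m}$ be the PBW filtration, $S=\operatorname{gr}V$, and $\sigma_m:V^{\le m}\to S$ the symbol map in *degree* $m$. We view $S$ as the algebra of polynomial functions on $\mathfrak g[[t]]$: the variable $x_{-1-j}$ sends $\xi(t)$ to the coefficient of $t^j$ in $\kappa(x,\xi(t))$. The series $\sum_j z^jT^{(j)}$ induces an algebra map $S\to S[[z]]$ with
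$$x_{-1}\mapsto\kappa(x,\xi(z)).\tag{1}$$

**The group.** The group $J$ acts on $\hat{\mathfrak g}$ by $g\cdot x=\operatorname{Ad}_gx+\operatorname{Res}\kappa(g^{-1}dg,x)\,C$, and hence on $V$. The differential of this action is the action of $\mathfrak g[[t]]$. The induced action on $S$ comes from the adjoint action on $\mathfrak g[[t]]$. On $V_0\oplus\dots\oplus V_N$ the action factors through $G(F[t]/t^{N+1})$. The spaces $V^J$ and $S^J$ are graded by weight, because rescaling $t$ normalizes $J$. The vertex algebra $V$ and this action are defined over $\mathbb Z$.

**The centre.** We have $\mathfrak z=V^{\mathfrak g[[t]]}\supseteq V^J$, with equality over $\mathbb C$. The commutative product on $\mathfrak z$ is given by $(u\mathbf 1)\cdot z=uz$ for $u\in U(\hat{\mathfrak g})$. So symbols multiply, and $J$ acts on $\mathfrak z$ by algebra automorphisms.

**The $p$-centre.** Over $\Bbbk$ the Lie algebra $\hat{\mathfrak g}$ is restricted, with $(x_i)^{[p]}=(x^{[p]})_{pi}$ and $C^{[p]}=C$. The elements $\zeta(x)=x^p-x^{[p]}$ are central in $U(\hat{\mathfrak g})$ and depend semilinearly on $x\in\hat{\mathfrak g}$. The algebra $\mathfrak z_p\subseteq\mathfrak z$ is generated by the vectors $\zeta(x)\mathbf 1$.

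It suffices to let $x$ run through a basis of $t^{-1}\mathfrak g[t^{-1}]$. The symbols $x^p$ of these generators are algebraically independent, so
$$\operatorname{gr}\mathfrak z_p=S^p:=\{f^p: f\in S\}.\tag{2}$$
For $g\in J$, the difference $g\zeta(x)-\zeta(gx)$ is a central element of $\hat{\mathfrak g}$, hence a multiple of $C$. Thus $J$ preserves $\mathfrak z_p$.

### 2.2. The slice

Fix a maximal torus $H$, a decomposition $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ and Chevalley root vectors $e_\alpha$. Grade $\mathfrak g$ by the height of roots, and let $e$ be the sum of the simple root vectors. For $\lambda\in F^\times$, choose $\tau_\lambda\in H$ acting by $\lambda^i$ in height $i$. We use two facts.

**(K)** (Kostant [Ko].) *Over $\mathbb C$, the space $[\mathfrak g,e]$ has a graded complement $\mathfrak s$ with a basis $s_1,\dots,s_r$ of heights $1-d_1,\dots,1-d_r$, where $d_i\ge2$. Restriction $\mathbb C[\mathfrak g]^G\to\mathbb C[e+\mathfrak s]$ is an isomorphism.*

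**(S)** (Springer [Sp]; see [Ri, Lemma 3.1.3 and Remark 3.1.4].) *In very good characteristic, $[\mathfrak g,e]$ has codimension $r$.*

The rank of $\operatorname{ad}e$ on each graded piece can only drop modulo $p$, and by (S) the total rank does not drop. So over $\Bbbk$, too, $[\mathfrak g,e]$ has a graded complement $\mathfrak s$ with a basis $s_i$ of the same heights.

For $N\ge0$ put $A=F[t]/(t^{N+1})$ and
$$K=G(A),\qquad X=\mathfrak g\otimes A,\qquad Y=e+\mathfrak s\otimes A .$$
The algebra $S$ is the union of the algebras $F[X]$ as $N$ grows. Since $X=[X,e]\oplus(\mathfrak s\otimes A)$, the map
$$\mu:K\times Y\to X,\qquad (g,y)\mapsto gy,$$
is smooth at $(1,e)$. In particular it is dominant.

Write points of $e+\mathfrak s[[t]]$ as $e+\sum y_{ij}s_it^j$. Give $y_{ij}$ degree $d_i$ and weight $d_i+j$. Let $\delta_n$ be the dimension of the weight $n$ part of $F[y_{ij}]$. It is finite and independent of $F$.

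**Lemma 1.**

(a) *Restriction $S^J\to F[y_{ij}]$ is injective and preserves degree and weight. Hence $\dim S^J_n\le\delta_n$.*

(b) *Suppose $P_i\in F[\mathfrak g]^G$ restricts to the $i$-th coordinate on $e+\mathfrak s$. Then the coefficient $P_{ij}$ of $t^j$ in $P_i(\xi(t))$ lies in $S^J$ and restricts to $y_{ij}$. Hence $\dim S^J_n=\delta_n$ over $\mathbb C$.*

*Proof.* Injectivity follows from the dominance of $\mu$. If $f\in S^J$ has degree $d$ and weight $n$, then
$$f\big(\lambda\tau_\lambda^{-1}\xi(\gamma t)\big)=\lambda^d\gamma^{\,n-d}f(\xi(t))\qquad(\lambda,\gamma\in F^\times).$$
The substitution on the left preserves $e+\mathfrak s[[t]]$ and multiplies $y_{ij}$ by $\lambda^{d_i}\gamma^j$. This proves (a). The first claim of (b) is immediate, and over $\mathbb C$ the $P_i$ exist by (K). ∎

The next lemma lets us test for poles at the single point $e$.

**Lemma 2.** *Let $u_1,\dots,u_l$ be homogeneous rational functions on $X$ that are regular at $e$. If $F[X]+\sum_iF[X]u_i$ is $G$-stable, then all the $u_i$ are polynomials.*

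*Proof.* Let $q$ be the least common denominator of the $u_i$. It is homogeneous, and $q(e)\ne0$. It generates the ideal of polynomials that multiply the given module into $F[X]$, and this ideal is $G$-stable. As $G$ has no nontrivial characters, $q$ is $G$-invariant. Therefore
$$q(e)=q(\tau_\lambda e)=q(\lambda e)=\lambda^{\deg q}q(e)$$
for all $\lambda$, so $q$ is constant. ∎

## 3. Group invariants: proof of part (1)

Let $\Lambda=V_{\mathbb Z}\cap V_{\mathbb C}^J$. Its weight $n$ part $\Lambda_n$ is the common kernel of finitely many integer matrices, namely the operators $x_j$ with $x$ in a Chevalley basis and $0\le j\le n$. So $\Lambda_n$ is a direct summand of $V_{\mathbb Z,n}$, of rank $\dim (V_{\mathbb C}^J)_n$. This rank is $\delta_n$, by Theorem B and Lemma 1(b). In particular $\Lambda\otimes\Bbbk$ embeds in $V_\Bbbk$.

For $v\in\Lambda_n$, the coordinates of $gv-v$ are regular functions on the group scheme $R\mapsto G(R[t]/t^{n+1})$. This scheme is smooth over $\mathbb Z$, so its coordinate ring is torsion-free. The functions vanish over $\mathbb C$, so they are zero. Hence $\Lambda\otimes\Bbbk\subseteq V_\Bbbk^J$.

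Now work over $\Bbbk$. Since $\operatorname{gr}(V^J)\subseteq S^J$, Lemma 1(a) gives
$$\delta_n=\dim(\Lambda_n\otimes\Bbbk)\le\dim V^J_n\le\dim S^J_n\le\delta_n .$$
Equality holds throughout, so
$$V^J=\Lambda\otimes\Bbbk,\qquad \operatorname{gr}(V^J)=S^J\xrightarrow{\ \sim\ }\Bbbk[y_{ij}].$$
The lattice $\Lambda$ is closed under products and under the $T^{(j)}$, so the same is true of $V^J$.

The invariant that restricts to $y_{i0}$ has degree and weight both equal to $d_i$. It therefore involves only the variables $x_{-1}$, so it is a polynomial $P_i\in\Bbbk[\mathfrak g]^G$. By Lemma 1(b), $S^J$ is the polynomial algebra on the $P_{ij}$.

Choose $Z_i\in V^J$ with symbol $P_{i0}$. By (1), the symbol of $Z_{ij}=T^{(j)}Z_i$ is $P_{ij}$. These symbols freely generate $\operatorname{gr}(V^J)$, so the $Z_{ij}$ freely generate $V^J$. This proves part (1). ∎

## 4. Lie algebra invariants: proof of parts (2)–(4)

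We work over $\Bbbk$. Write $P^\nu$ and $Z^\nu$ for the restricted monomials in the $P_{ij}$ and in the $Z_{ij}$.

**Proposition 3.** *The $P^\nu$ form a basis of $S^{\mathfrak g[[t]]}$ over $S^p$.*

For $p>h$ this is deduced in [ATV] from Skryabin's theorem. Here is a direct proof.

*Proof.* The $P^\nu$ and all $p$-th powers are killed by $\mathfrak g[[t]]$. It therefore suffices to fix $N$ and show that every $f\in\Bbbk[X]^{\mathfrak g[[t]]}$ is uniquely a $\Bbbk[X]^p$-combination of restricted monomials in the $P_{ij}$ with $j\le N$.

These $P_{ij}$ restrict to coordinates on $Y$, so their differentials at $e$ are independent. Add linear functions $w_1,\dots,w_l$ to obtain local coordinates at $e$. Here $l=\dim X-\dim Y=\dim[X,e]$. The dual derivations $\partial/\partial P_{ij}$ and $\partial/\partial w_i$ preserve the local ring $\mathcal O$ of $X$ at $e$.

The restricted monomials in these coordinates form a basis of $\Bbbk(X)$ over $\Bbbk(X)^p$. Indeed, differentiation shows that they are independent, and their number is $p^{\dim X}=[\Bbbk(X):\Bbbk(X)^p]$.

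The vector fields given by $\mathfrak g[[t]]$ kill the $P_{ij}$, so they are combinations of the $\partial/\partial w_i$. Their values at $e$ span $[X,e]$, which has dimension $l$. So their span over $\Bbbk(X)$ contains every $\partial/\partial w_i$. Thus $\partial f/\partial w_i=0$ for all $i$, and there is a unique expansion
$$f=\sum_\nu c_\nu(f)\,P^\nu,\qquad c_\nu(f)\in\Bbbk(X)^p .$$

Each $c_\nu(f)$ lies in $\mathcal O$, by descending induction on $|\nu|$. Indeed, $(\partial/\partial P)^\nu f$ lies in $\mathcal O$. It equals $\nu!\,c_\nu(f)$ plus an $\mathcal O$-combination of the $c_{\nu'}(f)$ with $|\nu'|>|\nu|$, and $\nu!\ne0$ in $\Bbbk$.

By uniqueness, each $c_\nu$ is linear, commutes with $G$, and takes homogeneous functions to homogeneous functions. Let $f$ run through a basis of the invariants of a given degree. Then the $c_\nu(f)$ span a finite-dimensional $G$-stable space, so they are polynomials by Lemma 2. Finally, $\Bbbk[X]\cap\Bbbk(X)^p=\Bbbk[X]^p$. ∎

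We conclude with the usual filtration argument, as in [ATV].

*Proof of parts (2) and (3).* The symbol of any $z\in\mathfrak z$ lies in $S^{\mathfrak g[[t]]}$. By Proposition 3 and (2), we can lower the degree of $z$ by subtracting a $\mathfrak z_p$-combination of the $Z^\nu$. By induction, the $Z^\nu$ span $\mathfrak z$ over $\mathfrak z_p$. They are independent, because the top degree part of a nontrivial relation would be a nontrivial $S^p$-relation among the $P^\nu$. ∎

*Proof of part (4).* Write $z\in V^J$ as $\sum z_\nu Z^\nu$ with $z_\nu\in\mathfrak z_p$. The group $J$ preserves $\mathfrak z_p$ and fixes each $Z^\nu$. By uniqueness it fixes each $z_\nu$. So the $Z^\nu$ are a basis of $V^J$ over $\mathfrak z_p\cap V^J$. The multiplication map therefore sends the $\mathfrak z_p$-basis $1\otimes Z^\nu$ to the $\mathfrak z_p$-basis $Z^\nu$. ∎

This completes the proof of Theorem A from Theorem B.

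## 5. An elementary proof of Theorem B

In this section $F=\mathbb C$, and we use only §2. We lift an invariant one degree at a time. The obstruction at each step is a cocycle. Lemma 4 shows that it vanishes on the Cartan subalgebra, and the slice then shows that it is a coboundary.

### 5.1. The role of the critical level

**Lemma 4.** *Let $v\in V^H$ satisfy $\mathfrak g[t]v\subseteq V^{\le m}$. For $x\in\mathfrak h$ and $n\ge0$, the function $\sigma_m(x_nv)$ vanishes on $\mathfrak h[[t]]$.*

*Proof.* We may assume $x\ne0$ and $n\ge1$. Put
$$\mathfrak a=t^{-1}\mathfrak n[t^{-1}],\qquad W=U\big(t^{-1}(\mathfrak h\oplus\mathfrak n_-)[t^{-1}]\big)\mathbf 1,\qquad \pi=W^H=U\big(t^{-1}\mathfrak h[t^{-1}]\big)\mathbf 1 .$$
By PBW, $V=U(\mathfrak a)\otimes W$, and so $V^H\subseteq\pi\oplus\mathfrak aV$. The subscripts $+$ and $-$ will denote the parts of a series with nonnegative and with negative powers of $t$.

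The space $E=\mathbb Cx_n\oplus\mathfrak n[t,t^{-1}]$ is an $\mathfrak a$-module under the bracket. Let $B$ be its basis consisting of $x_n$ and the $e_\alpha t^j$ with $\alpha>0$ and $j\in\mathbb Z$. Put $B_+=B\cap\mathfrak g[t]$. Since $V$ is free over $U(\mathfrak a)$, there is a unique $\mathfrak a$-module map
$$L:V\to E\otimes V\qquad\text{with}\qquad Lw=x_n\otimes w\quad(w\in W).$$
Write $L=\sum_{b\in B}b\otimes\ell_b$ with $\ell_b\in\operatorname{End}V$.

Expanding $L(a_1\cdots a_sw)=a_1\cdots a_s(x_n\otimes w)$ by the Leibniz rule shows three things:

* $\ell_{x_n}$ is the identity;
* every other $\ell_b$ lowers the PBW filtration by at least one;
* $\ell_b=0$ for $b=e_\alpha t^j$ with $j\ge n$.

The $\mathfrak a$-linearity of $L$ says that
$$\sum_{b\in B}b\otimes[\ell_b,a]=\sum_{b\in B}[a,b]\otimes\ell_b\qquad(a\in\mathfrak a).\tag{3}$$

Define an operator on $V$ by the finite sum
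$$D=\sum_{b\in B_+}\ell_b\circ b .$$
We claim that $D(\mathfrak aV)\subseteq\mathfrak aV$ and $D\pi=0$.

These claims imply the lemma. They give $Dv\in\mathfrak aV$, while the hypothesis on $v$ gives $Dv\equiv x_nv$ modulo $V^{\le m-1}$. By PBW, $\sigma_m(x_nv)=\sigma_m(Dv)$ then lies in the ideal $\mathfrak aS$. This ideal vanishes on $\mathfrak h[[t]]$, because $\kappa(\mathfrak n,\mathfrak h)=0$.

*Proof that $D$ preserves $\mathfrak aV$.* Let $a=e_\beta t^{-i}\in\mathfrak a$. Taking the $+$ part of the first tensor factor in (3) gives
$$\sum_{b\in B_+}[\ell_b,a]\circ b=\sum_{b\in B_+}\ell_b\circ[a,b]_+ .$$
Hence
$$[D,a]=\sum_{b\in B_+}\big([\ell_b,a]\circ b-\ell_b\circ[a,b]\big)=-\sum_{b\in B_+}\ell_b\circ[a,b]_- .$$
The element $a'=[a,b]_-$ of $\mathfrak a$ is zero or has greater height than $b$. All heights in $E$ are nonnegative, so no element of $[a',E]$ has a $b$-component. By (3), $\ell_b$ commutes with $a'$. Therefore
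$$D\circ a=a\circ D-\sum_{b\in B_+}[a,b]_-\circ\ell_b ,$$
and the right side has image in $\mathfrak aV$.

*Proof that $D\pi=0$.* The space $\pi$ is spanned by the weight components of the series
$$w=\exp(\eta)\mathbf 1,\qquad \eta=\sum_{i\ge1}\eta^{(i)}t^{-i}\in t^{-1}\mathfrak h[t^{-1}].$$
The operators $b$ and $\ell_b$ are homogeneous for the weight, and $D$ lowers weight by $n$. So we may compute with these series, and it suffices to show $Dw=0$. First,
$$x_nw=-n\,h^\vee\kappa(x,\eta^{(n)})\,w .$$

Fix $\alpha>0$. Write $\theta=\exp\alpha(\eta)=\sum_{i\ge0}\theta_it^{-i}$ and $\theta^{-1}=\sum_{i\ge0}\bar\theta_it^{-i}$. Conjugation by $\exp(\eta)$ sends $e_\alpha\otimes f$ to $e_\alpha\otimes\theta f$. Let $b=e_\alpha t^j$ with $j\ge0$. Move $b$ past $\exp(\eta)$, discard the part that kills $\mathbf 1$, and move the rest back. This gives
$$bw=(e_\alpha\otimes f_j)\,w,\qquad f_j=\theta\cdot(t^j\theta^{-1})_- .$$
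Since $f_j$ involves only negative powers of $t$, the definition of $L$ gives
$$L(bw)=x_n\otimes bw-\alpha(x)\,(e_\alpha\otimes t^nf_j)\otimes w .$$
Taking the $b$-component, we obtain
$$\ell_b(bw)=-\alpha(x)\sum_{j<i\le n}\bar\theta_i\,\theta_{n-i}\;w .$$

Now sum over $j\ge0$. The resulting sum $\sum_i i\,\bar\theta_i\theta_{n-i}$ is the coefficient of $t^{-n}$ in
$$-\theta\cdot t\partial_t(\theta^{-1})=t\partial_t\,\alpha(\eta),$$
so it equals $-n\,\alpha(\eta^{(n)})$. Summing over $\alpha$ gives
$$Dw=n\Big(-h^\vee\kappa(x,\eta^{(n)})+\sum_{\alpha>0}\alpha(x)\,\alpha(\eta^{(n)})\Big)w .$$
This is zero, because the Killing form $2h^\vee\kappa$ restricts to $2\sum_{\alpha>0}\alpha\otimes\alpha$ on $\mathfrak h$. ∎

The last line is the only place where the level must be critical. The operator $D$ was suggested by the formula for the Cartan currents in the Wakimoto realization [Fr], where the same shift of level appears.

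### 5.2. Lifting invariants

Let $P\in S^J$ be homogeneous of degree $d$. Choose an $H$-invariant $v\in V^{\le d}$ with symbol $P$. For $m=d-1$ it satisfies
$$gv-v\in V^{\le m}\quad\text{for all }g\in J.\tag{4}$$
Suppose that (4) holds for some $m\ge0$. We show that subtracting an $H$-invariant element of $V^{\le m}$ from $v$ makes (4) hold for $m-1$. Since $V^{\le-1}=0$, this will prove Theorem B.

Choose $N$ with $v\in V_0\oplus\dots\oplus V_N$, and let $K,X,Y$ be as in §2.2. The function
$$c(g,\xi)=\sigma_m(g^{-1}v-v)(\xi)$$
is regular on $K\times X$. It is homogeneous of degree $m$ in $\xi$, it vanishes for $g\in H$, and it satisfies
$$c(gg',\xi)=c(g,g'\xi)+c(g',\xi).\tag{5}$$

*Step 1: $c$ vanishes on generic stabilizers.* Let $\xi\in\mathfrak h\otimes A$ have regular constant term. Then $\operatorname{ad}\xi$ is invertible on $(\mathfrak n_-\oplus\mathfrak n)\otimes A$. It follows that the stabilizer $K_\xi$ has Lie algebra $\mathfrak h\otimes A$, and that the action map $K\times(\mathfrak h\otimes A)\to X$ is smooth at $(1,\xi)$. So the orbits of such $\xi$ fill a dense open set $X^\circ\subseteq X$.

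By (5), $g\mapsto c(g,\xi)$ is a homomorphism $K_\xi\to(\mathbb C,+)$. Differentiating (4) gives $\mathfrak g[t]v\subseteq V^{\le m}$. So Lemma 4 applies, and this homomorphism has zero differential. Its image is then a finite subgroup of $\mathbb C$, which is zero.

*Step 2: $c$ is the coboundary of a rational function.* For $\xi$ as in Step 1, the formula $\varphi(g\xi)=c(g,\xi)$ therefore defines a function on the orbit $K\xi$. By (5), $c(g,\xi')=\varphi(g\xi')-\varphi(\xi')$ for all $\xi'$ in that orbit.

Each orbit meets $Y$ at most once, because the invariants $P_{ij}$ of Lemma 1(b) separate the points of $Y$. Hence the restriction of $c$ to $K\times Y$ is constant on the fibres of $\mu$ over $X^\circ$.

In characteristic zero, a function constant on the general fibres of a dominant morphism of irreducible varieties is the pullback of a rational function. So there is $u\in\mathbb C(X)$ with
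$$u(gy)=c(g,y)\qquad(g\in K,\ y\in Y).$$
Putting $\xi=g'y$ and using (5), we get an identity of rational functions of $\xi$:
$$u(g\xi)-u(\xi)=c(g,\xi)\qquad(g\in K).\tag{6}$$

*Step 3: $u$ is a polynomial.* The map $\mu$ is smooth at $(1,e)$, so the corresponding map of local rings is faithfully flat. Since $\mu^*u$ is regular, $u$ is regular at $e$.

The function $u$ is homogeneous of degree $m$. Indeed, $\lambda\tau_\lambda^{-1}$ preserves $Y$ and $c(\tau_\lambda,\cdot)=0$, so (5) gives
$$u(\lambda gy)=c(g\tau_\lambda,\ \lambda\tau_\lambda^{-1}y)=c(g,\lambda y)=\lambda^mu(gy).$$
By (6), the module $\mathbb C[X]+\mathbb C[X]u$ is $G$-stable. Lemma 2 now shows that $u$ is a polynomial.

By (6), $u$ is $H$-invariant. Choose an $H$-invariant $\tilde u\in V^{\le m}$ with $\sigma_m(\tilde u)=u$. Then (6) says that $v-\tilde u$ satisfies (4) with $m-1$ in place of $m$. This proves Theorem B. ∎
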